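# The Olsen–Reguera Hankel estimate from the positivity of the exponential kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen and Reguera proved a sharp norm estimate for Hankel operators with anti-analytic symbol on the weighted Bergman spaces $A^2_\alpha$, $\alpha\ge-1$. We give a short proof for all these $\alpha$ at once. The only inequality it needs is that the matrix $(e^{\langle x_i,x_j\rangle})$ is positive semidefinite.

## 1. Introduction

Let $dA=dx\,dy/\pi$. For $\alpha>-1$ let $d\mu=(1+\alpha)(1-|z|^2)^\alpha dA$ on the unit disc $\mathbb D$. For $\alpha=-1$ let $\mu$ be normalized arc length on the circle. Let $A^2_\alpha\subset L^2(\mu)$ be the weighted Bergman space, or the Hardy space when $\alpha=-1$. Its reproducing kernel is
$$K_w(z)=(1-\bar wz)^{-s},\qquad s=2+\alpha .$$
Inner products are linear in the first variable. Let $P$ be the orthogonal projection of $L^2(\mu)$ onto $A^2_\alpha$. For a holomorphic function $\psi=\sum c_kz^k$ put
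$$H_{\bar\psi}f=(I-P)(\bar\psi f),\qquad D(\psi)=\int_{\mathbb D}|\psi'|^2\,dA=\sum_{k\ge1}k|c_k|^2 .$$

**Theorem 1** (Olsen–Reguera [6]). *For every $\alpha\ge-1$ and every holomorphic $\psi$ on $\mathbb D$ with $D(\psi)<\infty$,*
$$\|H_{\bar\psi}\|^2_{A^2_\alpha\to L^2(\mu)}\le \frac{D(\psi)}{2+\alpha}.$$
*The constant is sharp.*

When $D(\psi)=\infty$ the estimate is vacuous, so this is the full statement of [6, Theorem 1].

**Previous work.** For bounded $\psi$, the operator $H_{\bar\psi}^*H_{\bar\psi}$ is the self-commutator of multiplication by $\psi$. For $\alpha=0$ and univalent $\psi$, Theorem 1 therefore improves Putnam's inequality by a factor $1/2$. This was conjectured by Bell, Ferguson and Lundberg [2], and together with their lower bound it yields the Saint-Venant inequality.

To our knowledge, the only earlier proof of the full theorem is the original one. It expands $f$ and $\psi$ in Taylor series and writes $\|H_{\bar\psi}f\|^2$ as two triple sums with Gamma-function weights. It then rescales the coefficients, applies the arithmetic–geometric mean inequality termwise, reorders the sums, and evaluates them by an identity proved by induction. Fleeman and Khavinson [4] follow this computation for $\alpha=0$ to show that discs are the only extremal domains. In [4, §5] they raise the possibility of a proof that does not depend on power series calculations.

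**What is new.** Section 2 gives such a proof. Series are needed only to write $\log K_w(z)$ and $\psi(z)$ as inner products and to prove the one-line lemma below. We never expand $f$ or $H_{\bar\psi}f$, and we use no Gamma functions, induction or summation identities. The theorem follows by differentiating one positive semidefinite kernel. Section 3, which is not needed for Theorem 1, shows that the same argument gives a sharp estimate on the unit ball and a bound by area without multiplicity.

**Credit for the ingredients.** The lemma is a special case of Schur's product theorem [7]. Viewing $K_w$ as the exponential of a Dirichlet kernel is a classical idea, which underlies the exponential inequalities of Lebedev–Milin and Burbea [3]. Multiplication operators on spaces with exponential kernels were used for a different purpose by Kuwahara and Seto; see [8, §3]. Our argument was suggested by the commutation relation in Bargmann's Fock space [1].

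## 2. The proof

**Lemma** (Schur). *For $x_1,\dots,x_N\in\ell^2$ and $\lambda_1,\dots,\lambda_N\in\mathbb C$,*
$$\sum_{i,j}\lambda_i\bar\lambda_j\,e^{\langle x_i,x_j\rangle}\ge0 .$$

*Proof.* Expand the exponential and note that
$$\sum_{i,j}\lambda_i\bar\lambda_j\langle x_i,x_j\rangle^n=\sum_{k_1,\dots,k_n}\Big|\sum_i\lambda_i\,x_i(k_1)\cdots x_i(k_n)\Big|^2 .\qquad\square$$

**Proof of Theorem 1.** Adding a constant to $\psi$ changes neither side, so assume $\psi(0)=0$. Put $C=D(\psi)/s$.

*Step 1: reduction to kernel functions.* The monomials are orthogonal and have norm at most $1$, so $\psi\in A^2_\alpha$. The linear span $\mathcal K$ of the kernels $K_w$ is dense in $A^2_\alpha$ and consists of bounded functions. Hence $\psi f\in A^2_\alpha$ for $f\in\mathcal K$, and by Pythagoras
$$\|H_{\bar\psi}f\|^2=\|\psi f\|^2-\|P(\bar\psi f)\|^2. \tag{1}$$
Since $\langle\bar\psi K_w,K_z\rangle=\langle K_w,\psi K_z\rangle=\overline{\psi(w)}K_w(z)$, we also have
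$$P(\bar\psi K_w)=\overline{\psi(w)}\,K_w. \tag{2}$$

*Step 2: the kernel is an exponential.* Define vectors in $\ell^2$ by
$$u_w=\big(\sqrt{s/k}\;\bar w^{\,k}\big)_{k\ge1},\qquad v=\big(\sqrt{k/s}\;c_k\big)_{k\ge1}.$$
Then $\langle u_w,u_z\rangle=-s\log(1-\bar wz)$, and so
$$e^{\langle u_w,u_z\rangle}=K_w(z),\qquad \langle v,u_z\rangle=\psi(z),\qquad \|v\|^2=C. \tag{3}$$

*Step 3: differentiate in the direction $v$.* Let $f,g\in\mathcal K$. Allowing zero coefficients, write $f=\sum a_iK_{w_i}$ and $g=\sum b_iK_{w_i}$ with the same points $w_1,\dots,w_N$. Abbreviate
$$u_i=u_{w_i},\qquad \psi_i=\psi(w_i),\qquad K_{ij}=K_{w_i}(w_j)=\langle K_{w_i},K_{w_j}\rangle .$$
By (3), for real $t$ and $\tau$,
$$E_{ij}(t,\tau):=e^{\langle u_i+tv,\;u_j+\tau v\rangle}=K_{ij}\exp\big(t\psi_j+\tau\bar\psi_i+Ct\tau\big).$$

For real $h\neq0$, apply the Lemma to the $2N$ vectors $u_i+hv$ and $u_i$, with coefficients $a_i/h$ and $-a_i/h-b_i$ respectively. The result is
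$$\sum_{i,j}\big[(a_i\Delta_t-b_i)(\bar a_j\Delta_\tau-\bar b_j)E_{ij}\big](0,0)\ge0,$$
where $\Delta_t$ and $\Delta_\tau$ are the forward difference quotients with step $h$. As $h\to0$ they become derivatives, and we get
$$
\begin{aligned}
0&\le\sum_{i,j}K_{ij}\Big[a_i\bar a_j\,(C+\bar\psi_i\psi_j)-a_i\bar b_j\psi_j-b_i\bar a_j\bar\psi_i+b_i\bar b_j\Big]\\
&=C\|f\|^2+\|P(\bar\psi f)\|^2-2\operatorname{Re}\langle\psi f,g\rangle+\|g\|^2 .
\end{aligned}\tag{4}
$$
The equality uses $P(\bar\psi f)=\sum a_i\bar\psi_iK_{w_i}$, which follows from (2), and $\langle\psi f,g\rangle=\sum\bar b_j\psi_jf(w_j)$.

Now let $g\to\psi f$ in $A^2_\alpha$. The last two terms of (4) together tend to $-\|\psi f\|^2$. By (1),
$$\|H_{\bar\psi}f\|^2\le C\|f\|^2 .$$
Since $\mathcal K$ is dense, this is the required estimate.

*Sharpness.* Take $\psi(z)=z$ and $f=K_0=1$, so that $D(\psi)=\|f\|=1$. By (2), $H_{\bar z}1=\bar z$, and $\int|z|^2d\mu=1/(2+\alpha)$. $\qquad\blacksquare$

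**Remark on unbounded symbols.** The continuous extension of $H_{\bar\psi}$ from $\mathcal K$ is given by the usual formula for every $f\in A^2_\alpha$, even if $\psi$ is unbounded. Indeed, if $f_n\in\mathcal K$ and $f_n\to f$, then $\bar\psi f_n\to\bar\psi f$ in $L^1(\mu)$. For $\alpha>-1$ it follows that, for each $z\in\mathbb D$,
$$H_{\bar\psi}f_n(z)\to\overline{\psi(z)}f(z)-\int\bar\psi f\,\overline{K_z}\,d\mu .$$
For $\alpha=-1$ the Fourier coefficients converge, so $\lim H_{\bar\psi}f_n$ is the negative-frequency part of $\bar\psi f$.

**Where the proof comes from.** This paragraph is motivation only. In the Fock space over $\ell^2$, whose kernel is $e^{\langle x,y\rangle}$, the creation operator of $v$ has self-commutator exactly $\|v\|^2I$. By (3), $A^2_\alpha$ is a copy of the closed span of the Fock kernels at the points $u_w$. This subspace is invariant under the annihilation operator, and multiplication by $\psi$ is the compression of the creation operator to it. Such a compression can only decrease the self-commutator. Step 3 is this argument written with finite sums.

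## 3. Two further consequences

Step 3 uses nothing specific to the disc, and it tolerates an extra positive factor in the kernel.

**Proposition 2.** *Let $\mathcal H$ be a Hilbert space of functions on a set, with reproducing kernel*
$$K_w(z)=e^{\langle u_w,u_z\rangle}M(z,w),$$
*where $u_w\in\ell^2$ and $M$ is a positive semidefinite kernel. Let $v\in\ell^2$ and $\psi(z)=\langle v,u_z\rangle$. Then for every finite sum $f=\sum a_iK_{w_i}$ we have $\psi f\in\mathcal H$ and*
$$\|\psi f\|^2\le\|v\|^2\|f\|^2+\Big\|\sum a_i\overline{\psi(w_i)}K_{w_i}\Big\|^2. \tag{5}$$

*Proof.* Schur's product theorem says that entrywise products of positive semidefinite matrices are positive semidefinite. So the computation in Step 3 remains valid when $E_{ij}$ is multiplied by $M(w_j,w_i)$. Let $R$ be the right side of (5). For $g=\sum b_jK_{w_j}$, the first line of (4) gives
$$2\operatorname{Re}\sum_j\bar b_j\,\psi(w_j)f(w_j)\le R+\|g\|^2 .$$
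Multiplying all the $b_j$ by a scalar and optimizing gives
$$\Big|\sum_j\bar b_j\,\psi(w_j)f(w_j)\Big|\le\sqrt R\,\|g\|.$$
By the Riesz representation theorem, this sum equals $\langle F,g\rangle$ for some $F\in\mathcal H$ with $\|F\|^2\le R$. Taking $g=K_w$ shows that $F=\psi f$. $\square$

In both applications below, $\mathcal H$ is a closed subspace of an $L^2$ space. Then (1) and (2) hold as before, and (5) says that $\|H_{\bar\psi}\|\le\|v\|$.

### The unit ball

On the unit ball of $\mathbb C^d$, the standard weighted Bergman space $A^2_\alpha$ has kernel $(1-\langle z,w\rangle)^{-s}$ with $s=d+1+\alpha$. Here the measure is normalized to have mass one, and $\alpha=-1$ again means the Hardy space. See [9], or [5] for the disc.

**Corollary 3.** *For $\alpha\ge-1$ and $\psi=\sum_mc_mz^m$ holomorphic on the ball,*
$$\|H_{\bar\psi}\|^2\le\frac1{d+1+\alpha}\sum_{m\ne0}\frac{m!}{(|m|-1)!}\,|c_m|^2 ,$$
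*with equality for $\psi=z_1$.*

*Proof.* Assume that $\psi(0)=0$ and that the sum is finite. For multi-indices $m\ne0$ put $\gamma_m=s(|m|-1)!/m!$, so that
$$-s\log(1-\langle z,w\rangle)=\sum_{m\neq0}\gamma_mz^m\bar w^m.$$
Apply Proposition 2 with $M=1$, $u_w=(\gamma_m^{1/2}\bar w^m)$ and $v=(\gamma_m^{-1/2}c_m)$. For equality, note that $H_{\bar z_1}1=\bar z_1$ and $\|z_1\|^2=1/s$. $\square$

### Area without multiplicity

We return to the disc. The quantity $\pi D(\psi)$ is the area of $\psi(\mathbb D)$ counted with multiplicity. Fleeman and Khavinson [4, §5] suggested that for $\alpha=0$ the multiplicity can be dropped. The next corollary confirms this when $\psi(\mathbb D)$ is simply connected. We do not settle the general case.

**Corollary 4.** *Let $\alpha\ge-1$ be an integer, and let $\psi$ be a holomorphic map of $\mathbb D$ into a simply connected domain $\Omega$ of finite area. Then*
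$$\|H_{\bar\psi}\|^2_{A^2_\alpha\to L^2(\mu)}\le\frac{\operatorname{Area}(\Omega)}{(2+\alpha)\pi}.$$

*Proof.* Write $\psi=\chi\circ\varphi$, where $\chi:\mathbb D\to\Omega$ is a Riemann map and $\varphi:\mathbb D\to\mathbb D$ is holomorphic. After a translation, $\chi(0)=0$. With $u_w$ as in Step 2,
$$K_w(z)=e^{\langle u_{\varphi(w)},\,u_{\varphi(z)}\rangle}\left(\frac{1-\overline{\varphi(w)}\varphi(z)}{1-\bar wz}\right)^{s}.$$
The fraction is a positive semidefinite kernel, because multiplication by $\varphi$ is a contraction on the Hardy space. Since $s$ is a positive integer, its $s$-th power is also positive semidefinite.

Let $v$ be the vector of Step 2 for the function $\chi$. Then $\langle v,u_{\varphi(z)}\rangle=\psi(z)$ and $\|v\|^2=D(\chi)/s=\operatorname{Area}(\Omega)/(s\pi)$. Apply Proposition 2. $\square$
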